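\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[round]{natbib}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\U}{\widetilde{U}}
\newcommand{\V}{\widetilde{V}}
\newcommand{\z}{\widetilde{z}}
\newcommand{\w}{\widetilde{w}}
\newcommand{\HI}{\widetilde{H}_I}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\braket}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the classical limit of the Nelson model with cut off.}
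\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Falconi's theorem on the classical limit of the Nelson model with cut off. For all $L^2$ data, averages of normal ordered products of fields in coherent or fixed-particle states converge, with rate $\lambda^2$ in the coupling constant, to products of Schr\"odinger/Klein-Gordon solutions or to a phase average of such products. The proof consists of two Gronwall estimates and one Cauchy estimate. It needs no truncated dynamics, no comparison with a quadratic evolution and no bounds on Laguerre polynomials. The convergence of the fields and of the quantum fluctuations follows from the same estimates. We also correct the original error bound near time zero.
\end{abstract}

\section{Introduction.}

Coherent states offer a direct route from quantum to classical dynamics. \citet{Hepp} conjugated the quantum evolution with Weyl operators that follow a classical trajectory, and showed that what remains converges to a linear dynamics of fluctuations. \citet{GV} carried the method over to Bose fields. \citet{RS} made it quantitative, and reached states with a fixed number of particles by integrating coherent states over a phase. \citet{CL} and \citet{CLS} sharpened this to the optimal rate. Building on these works, \citet{F} obtained the classical limit of the Nelson model with cut off when both species of particles become numerous. His main result, Theorem~\ref{thm3} below, gives the rate $\lambda^2$ for all normal ordered products and all $L^2$ data, even if both particle numbers are fixed initially.

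Later treatments of the model have a different scope. \citet{AF} cover general states, without a rate. The counting argument of \citet{LP} gives the rate $\lambda$ for one-particle densities, along more regular solutions. \citet{FLMP} expand the wave function to all orders, for more regular data and a field close to a coherent state. As far as we know, the original argument has remained the only proof of the full statement. Our purpose is to replace it with a simpler one. We use no result of \citet{F}, only the self-adjointness of the Hamiltonian and the Fock space rules listed in section~\ref{sec:wick}.

\subsection{The Hilbert space.}

Let $\h=L^2(\R^3)\oplus L^2(\R^3)$, with elements $z=(u,\alpha)$, and let
\[
\H=\mathscr{F}_s(\h)=\mathscr{F}_s(L^2(\R^3))\otimes\mathscr{F}_s(L^2(\R^3))
\]
be the symmetric Fock space, with vacuum $\Omega$. Scalar products are antilinear on the left. The two factors carry annihilation operators $\psi(x)$, $a(k)$ and number operators $N_1$, $N_2$. We put $N=N_1+N_2$ and $b=(\psi,a)$. The operator $b^*(z)=\int u\psi^*+\int\alpha a^*$ has adjoint $b(z)$, and the Weyl operator is $C(z)=\exp\{b^*(z)-b(z)\}$.

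For $m\in\mathbb{Z}$ set $\norm{\Phi}_m=\norm{(N+1)^{m/2}\Phi}$. For $m\geq0$ let $\H^m=D(N^{m/2})$, and let $\D=\bigcap_m\H^m$. A curve in $\D$ is called \emph{regular} if it is $\mathscr{C}^1$ in every $\H^m$. A norm without index is that of the Hilbert space at hand.

\subsection{The Hamiltonian.}

Fix $M>0$, $\mu\geq0$, $\omega(k)=\sqrt{k^2+\mu^2}$ and the characteristic function $\chi$ of a ball $\{|k|\leq\sigma\}$. Put $f_0=(2\pi)^{-3/2}(2\omega)^{-1/2}\chi$ and $\varepsilon=(-\Delta/2M)\oplus\omega$. For $0<\lambda\leq1$ the Hamiltonian is $H=H_0+H_I$, where $H_0=\de\Gamma(\varepsilon)$ and
\[
H_I=\lambda\int\de x\,\varphi(x)\psi^*(x)\psi(x)\;,\qquad
\varphi(x)=\int\de k\,f_0(k)\bigl(a(k)e^{ikx}+a^*(k)e^{-ikx}\bigr)\;.
\]
Since $f_0$ and $\omega^{-1/2}f_0$ are in $L^2$, the sum is self-adjoint on the domain of $H_0$ in each eigenspace of $N_1$ \citep{Nelson}, and $H$ is the direct sum of these operators. We write $U(t)=e^{-itH}$ and $U_0(t)=e^{-itH_0}$. Both commute with $N_1$, and $U_0$ also commutes with $N_2$.

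\subsection{The classical system.}

Let $\varphi_\alpha(x)=2\Re\int\de k\,f_0(k)e^{ikx}\alpha(k)$. The classical interaction and its gradient $G=\partial_{\bar z}I$ are
\[
I(z)=\int\de x\,\varphi_\alpha|u|^2\;,\qquad
G(z)=\Bigl(\varphi_\alpha u,\;f_0(k)\int\de x\,e^{-ikx}|u(x)|^2\Bigr)\;.
\]
The Schr\"odinger/Klein-Gordon system reads
\begin{equation}\label{skg}
i\partial_tz=\varepsilon z+G(z)\;.
\end{equation}
We understand it in the mild sense: $\z(t)=e^{it\varepsilon}z(t)$ is $\mathscr{C}^1$ in $\h$, and $i\partial_t\z=e^{it\varepsilon}G(z)$.

\subsection{The limit.}

Given a solution $z(t)=(u(t),\alpha(t))$, the evolution between coherent states is the unitary propagator
\[
W(t,s)=e^{iS(t,s)}C^*(z(t)/\lambda)\,U(t-s)\,C(z(s)/\lambda)\;,\qquad
S(t,s)=-\frac1{2\lambda^2}\int_s^t\de\tau\,I(z(\tau))\;.
\]
The interaction of the fluctuations is the $\lambda$-independent quadratic operator
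\[
V(t)=\int\de x\,\varphi_{\alpha(t)}\psi^*\psi+\int\de x\,\varphi\bigl(\bar u(t)\psi+u(t)\psi^*\bigr)\;.
\]
In the interaction representation we write $\W(t,s)=U_0^*(t)W(t,s)U_0(s)$, $\V(t)=U_0^*(t)V(t)U_0(t)$ and $\HI(t)=U_0^*(t)H_IU_0(t)$.

For $n=\lambda^{-2}\in\mathbb{N}$ and $z_0=(u_0,\alpha_0)$ with $\norm{u_0}=\norm{\alpha_0}=1$, we consider the states
\[
\Lambda=C(z_0/\lambda)\Omega\;,\qquad
\Psi=u_0^{\otimes n}\otimes C(\alpha_0/\lambda)\Omega\;,\qquad
\Theta=u_0^{\otimes n}\otimes\alpha_0^{\otimes n}\;.
\]
In $\Psi$ the Weyl operator and the vacuum are those of the second factor. Fix integers $q,r,h,l\geq0$ with sum $\delta$. For $\Xi\in\{\Lambda,\Psi,\Theta\}$ we want to compare
\[
\Gamma_\Xi(t)=\lambda^\delta\Bigl\langle U(t)\Xi,\prod_{j=1}^q\psi^*(x_j)\prod_{j=1}^r\psi(x'_j)\prod_{j=1}^ha^*(k_j)\prod_{j=1}^la(k'_j)\,U(t)\Xi\Bigr\rangle
\]
with the classical product $\gamma(z)=\bar u^{\otimes q}\otimes u^{\otimes r}\otimes\bar\alpha^{\otimes h}\otimes\alpha^{\otimes l}\in L^2(\R^{3\delta})$.

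The constants $c$, $K_1$, $K_2$ depend only on $\norm{f_0}$, on the norms of the classical initial data, and on the degrees and indices $m$ involved. They never depend on $\lambda$ or on time, and $c$ may change from line to line.

Section~\ref{sec:results} states the results. Section~\ref{sec:classical} solves \eqref{skg}. Section~\ref{sec:quantum} contains the moment bound and the proof of Theorem~\ref{thm1}. Theorems~\ref{thm2} and~\ref{thm3} are proved in section~\ref{sec:limit}.

\section{Main results and outline of the proofs.}\label{sec:results}

The three theorems are numbered as in \citet{F}.

\subsection{Convergence of the fluctuations.}

\begin{thm}\label{thm1}
There is a unique unitary propagator $\U_2(t,s)$ such that, for $\Phi\in\D$, the curve $t\mapsto\U_2(t,s)\Phi$ is regular and $i\partial_t\U_2(t,s)\Phi=\V(t)\U_2(t,s)\Phi$. For $\Phi\in\H^6$,
\begin{equation}\label{rate1}
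\norm{(\W(t,s)-\U_2(t,s))\Phi}\leq\lambda K_1|t-s|e^{K_2|t-s|}\norm{\Phi}_6\;.
\end{equation}
Hence $\W(t,s)\to\U_2(t,s)$ and $W(t,s)\to U_0(t)\U_2(t,s)U_0^*(s)$ strongly as $\lambda\to0$, uniformly for $t,s$ in compact intervals.
\end{thm}

The basic estimate is $\norm{\W(t,s)\Phi}_m\leq ce^{c|t-s|}\norm{\Phi}_{2m}$ (Proposition~\ref{moments}). It follows by induction on $m$, because the only troublesome term in Gronwall's inequality is controlled by the conserved charge. It makes $\W(t,s)\Phi$ a Cauchy family as $\lambda\to0$, so $\U_2$ needs no separate construction.

\subsection{Convergence of the fields and of their products.}

\begin{thm}\label{thm2}
Let $z(t)$ solve \eqref{skg} with $z(0)=z_0\in\h$. For a unit vector $\Phi\in\H^2$ set
\[
z_\Phi(t)=\braket{U(t)C(z_0/\lambda)\Phi}{\lambda b(\cdot)\,U(t)C(z_0/\lambda)\Phi}\in\h\;.
\]
Then
\[
\norm{z_\Phi(t)-z(t)}\leq\lambda K_1e^{K_2|t|}\norm{\Phi}_2\;,\qquad
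\norm{z_\Omega(t)-z(t)}\leq\lambda^2K_1|t|e^{K_2|t|}\;.
\]
\end{thm}

Complex conjugation gives the same bounds for the creation operators. The original statement assumes $\Phi\in\H^9$, and leaves the normalization implicit.

\begin{thm}\label{thm3}
Let $\norm{u_0}=\norm{\alpha_0}=1$. Let $z_\theta(t)$ solve \eqref{skg} with datum $(u_0,e^{-i\theta}\alpha_0)$, and let $z(t)$ be the solution for $\theta=0$. Define
\begin{gather*}
R_\Lambda(t)=\Gamma_\Lambda(t)-\gamma(z(t))\;,\qquad
R_\Psi(t)=\Gamma_\Psi(t)-\delta_{qr}\gamma(z(t))\;,\\
R_\Theta(t)=\Gamma_\Theta(t)-\delta_{qr}\int_0^{2\pi}\frac{\de\theta}{2\pi}\,\gamma(z_\theta(t))\;.
\end{gather*}
\begin{enumerate}[i.]
\item For $\Xi\in\{\Lambda,\Psi,\Theta\}$ and $t\in\R$, in the norm of $L^2(\R^{3\delta})$,
\begin{equation}\label{rate3}
\norm{R_\Xi(t)}\leq\norm{R_\Xi(0)}+\lambda^2K_1|t|e^{K_2|t|}\;.
\end{equation}
If $q\neq r$, then $R_\Psi$ and $R_\Theta$ vanish identically.
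\item With $\pi_q=\prod_{0\leq j<q}(1-j\lambda^2)$,
\[
R_\Lambda(0)=0\;,\qquad\norm{R_\Psi(0)}=\delta_{qr}(1-\pi_q)\;,\qquad\norm{R_\Theta(0)}=\delta_{qr}\delta_{hl}(1-\pi_q\pi_h)\;.
\]
These numbers are at most $\lambda^2\bigl[\binom q2+\binom h2\bigr]$. Thus $R_\Xi(t)\to0$ with rate $\lambda^2$.
\end{enumerate}
\end{thm}

To prove this we expand the product around the classical solution. Terms of degree two or more in the fluctuations carry a factor $\lambda^2$. The linear term is $\lambda$ times the mean fluctuation. This solves the linearized classical equation with zero datum and a source of order $\lambda$, so it supplies the missing power (Proposition~\ref{main}). A fixed-particle state enters only through the function $(1+\zeta/\sqrt n)^ne^{-\sqrt n\zeta}$, whose Taylor coefficients are bounded by Cauchy's inequality (Lemma~\ref{states}).

\subsection{Discussion.}

In \citet{F}, inequality \eqref{rate3} is stated without the term $\norm{R_\Xi(0)}$. This term cannot be dropped in general: for $q=r=2$ one has $\norm{R_\Psi(0)}=\lambda^2$, while the stated bound vanishes at $t=0$. Theorem~\ref{thm3} gives exactly the original inequality whenever that inequality is true at $t=0$. In the remaining cases it gives it with $1+|t|$ in place of the prefactor $|t|$.

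The original proof introduces two propagators with a cut off in the particle number, one to construct $\U_2$ and one to bound the moments of $\W$. It gains the second power of $\lambda$ by comparing $\W$ with $\U_2$, and it imports an estimate that rests on sharp bounds for Laguerre polynomials. None of these steps occurs below. In particular, Theorems~\ref{thm2} and~\ref{thm3} do not use $\U_2$.

Several of our ingredients have precedents. The framework is that of Hepp, Ginibre-Velo and Falconi. Closing a Gronwall estimate by conservation of the particle number is an idea of \citet[Proposition~4.2]{BOS}, and an inductive version for higher moments appears in \citet[Appendix~B]{CH}. We apply it to a model in which only one of the two numbers is conserved. Transporting the linear term along the linearized flow is a familiar device; see \citet{LRZ} for a dual form. The phase integral in Lemma~\ref{states} comes from \citet{RS}. The use of a negative norm of the displaced state, and of the vanishing of its one-particle component, comes from \citet{CL} and \citet{CLS}. Our bound on that norm is weaker than theirs, but it is elementary and suffices here.

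\section{Classical theory.}\label{sec:classical}

\begin{lemma}\label{classical}
For every $z_0\in\h$, equation \eqref{skg} has a unique global solution, which depends continuously on $z_0$. The norm $\norm{u(t)}$ is constant, and
\[
\norm{\z(t)}+\norm{\partial_t\z(t)}\leq c(1+|t|)\;.
\]
\end{lemma}

\begin{proof}
Since $\norm{\varphi_\alpha}_{L^\infty}\leq2\norm{f_0}\norm{\alpha}$, the map $G$ is the diagonal of a bounded real-bilinear map on $\h$. So the equation for $\z$ is an ordinary differential equation with a continuous, locally Lipschitz right hand side. As $\varphi_\alpha$ is real, $\partial_t\norm{u}^2=2\Im\braket{u}{\varphi_\alpha u}=0$. Consequently $\norm{\alpha(t)}\leq\norm{\alpha_0}+|t|\norm{f_0}\norm{u_0}^2$. This excludes blow-up and gives the bounds.
\end{proof}

\section{Quantum theory.}\label{sec:quantum}

\subsection{Wick and Weyl operators.}\label{sec:wick}

A \emph{polynomial} on $\h$ is a finite sum $F(z)=\sum_{j,k}\braket{z^{\otimes j}}{F_{jk}z^{\otimes k}}$, where the $F_{jk}$ are bounded operators between symmetric tensor powers of $\h$. Put $|F|=\sum\norm{F_{jk}}$ and $F^t=F\circ e^{-it\varepsilon}$, so that $|F^t|=|F|$. Replacing $z,\bar z$ by $b,b^*$ in normal order defines an operator $F(b)$ on $\D$, with formal adjoint $\bar F(b)$. We use the following standard rules on $\D$ \citep[see][]{GV,AN}:
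\begin{gather}
\norm{F(b)\Phi}_m\leq c|F|\,\norm{\Phi}_{m+\deg F}\;,\label{number}\\
C^*(z)F(b)C(z)=F(z+b)\;,\qquad U_0^*(t)F(b)U_0(t)=F^t(b)\;,\label{covariance}\\
[b(f),F(b)]=\braket{f}{\partial_{\bar z}F}(b)\;.\label{commutator}
\end{gather}
Moreover $U_0^*(t)C(z)U_0(t)=C(e^{it\varepsilon}z)$, and $C(z)$ is bounded on each $\H^m$, uniformly for bounded $z$. If $y(\cdot)$ is $\mathscr{C}^1$ in $\h$ and $\Phi\in\D$, then in $\H$
\begin{equation}\label{weyl}
i\partial_tC^*(y)\Phi=\bigl[-b^*(i\dot y)-b(i\dot y)+\Im\braket{y}{\dot y}\bigr]C^*(y)\Phi\;.
\end{equation}

The function $I$ is a cubic polynomial with $|I|\leq c$, and $H_I=\lambda I(b)$. Its Taylor expansion is
\begin{equation}\label{taylor}
I(z+y)=I(z)+2\Re\braket{G(z)}{y}+v_z(y)+I(y)\;,
\end{equation}
where $v_z$ is quadratic and $V(t)=v_{z(t)}(b)$. Hence
\[
L(t)=\V(t)+\HI(t)
\]
is symmetric on $\D$, and its symbol has norm at most $c(1+|t|)$. It is strongly continuous in $t$ as a map from $\H^{m+3}$ to $\H^m$.

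\subsection{The evolution $\W(t,s)$.}

\begin{proposition}\label{moments}
For $\Phi\in\D$ the curve $t\mapsto\W(t,s)\Phi$ is regular, and
\begin{gather}
i\partial_t\W(t,s)\Phi=L(t)\W(t,s)\Phi\;,\label{evolution}\\
\norm{\W(t,s)\Phi}_m\leq ce^{c|t-s|}\norm{\Phi}_{2m}\qquad(m=0,1,2,\dots)\;.\label{bound}
\end{gather}
By density, \eqref{bound} holds for all $\Phi\in\H^{2m}$.
\end{proposition}

\begin{proof}
Put $\U(t,s)=U_0^*(t)U(t-s)U_0(s)$ and $\z=(\widetilde u,\widetilde\alpha)$, so that
\begin{equation}\label{product}
\W(t,s)=e^{iS(t,s)}C^*(\z(t)/\lambda)\,\U(t,s)\,C(\z(s)/\lambda)\;.
\end{equation}
In the translated frame, the centred charge is
\[
P(t)=\lambda\,C^*(\z(t)/\lambda)\bigl(N_1-\lambda^{-2}\norm{u(t)}^2\bigr)C(\z(t)/\lambda)
=\lambda N_1+\int\de x\,\bigl(\widetilde u(t)\psi^*+\overline{\widetilde u(t)}\psi\bigr)\;.
\]
Since $N_1$ commutes with $\U$ and $\norm{u(t)}$ is constant,
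\begin{equation}\label{charge}
P(t)\W(t,s)=\W(t,s)P(s)\;.
\end{equation}
The explicit form of $P$ gives, for $m\geq1$,
\begin{equation}\label{Pbounds}
\norm{\lambda N_1\Phi}_{m-1}\leq\norm{P(t)\Phi}_{m-1}+c\norm{\Phi}_m\;,\qquad
\norm{P(s)\Phi}_{2m-2}\leq c\norm{\Phi}_{2m}\;.
\end{equation}

\emph{Step 1: the estimate.} Let $\mathscr{E}\subseteq\D$ be a subspace invariant under $P(s)$. Assume that $\Phi(t)=\W(t,s)\Phi$ is a regular solution of \eqref{evolution} for all $\Phi\in\mathscr{E}$. We prove \eqref{bound} on $\mathscr{E}$.

Write $L=L_0+L_1+L_1^*+L_2+L_2^*$, where $L_0$ is symmetric and commutes with $N$, and $L_j$ lowers $N$ by $j$. Up to conjugation by $U_0(t)$, $L_1$ is the annihilation part of $H_I$, and $L_2$ is the $a\psi$ term of $V$, with kernel $f_0(k)e^{ikx}\bar u(t,x)$. Therefore, for $\Phi'\in\D$,
\[
\norm{L_1\Phi'}\leq\norm{f_0}\,\norm{\lambda N_1N^{1/2}\Phi'}\;,\qquad
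\norm{L_2\Phi'}\leq\norm{f_0}\norm{u_0}\,\norm{N\Phi'}\;.
\]
Let $\Phi_k$ be the component of $\Phi(t)$ with $N=k$. The term $L_0$ does not contribute to
\[
\partial_t\norm{\Phi(t)}_m^2=2\sum_{j=1,2}\sum_{k\geq0}\bigl[(k+1)^m-(k+j+1)^m\bigr]\Im\braket{\Phi_k}{L_j\Phi_{k+j}}\;.
\]
The square bracket is at most $c(k+1)^{m-1}$ in modulus. By the Cauchy-Schwarz inequality,
\[
\bigl|\partial_t\norm{\Phi(t)}_m^2\bigr|\leq c\norm{\Phi(t)}_m\bigl(\norm{\lambda N_1\Phi(t)}_{m-1}+\norm{\Phi(t)}_m\bigr)\;.
\]
With \eqref{charge} and the first bound in \eqref{Pbounds}, this becomes
\[
\bigl|\partial_t\norm{\W(t,s)\Phi}_m\bigr|\leq c\norm{\W(t,s)\Phi}_m+c\norm{\W(t,s)P(s)\Phi}_{m-1}\;.
\]
For $m=0$, \eqref{bound} is unitarity. If it holds for $m-1$, the last term above is at most $ce^{c|t-s|}\norm{\Phi}_{2m}$, by the second bound in \eqref{Pbounds}. Gronwall's lemma then gives it for $m$.

\emph{Step 2: the zero solution.} For $z(t)\equiv0$ we have $\W=\U$, $L=\HI$ and $P=\lambda N_1$. Let $\mathscr{E}$ be the space of finite particle vectors. Duhamel's formula
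\[
\U(t,s)\Phi=\Phi-i\int_s^t\de\tau\,\U(t,\tau)\HI(\tau)\Phi
\]
holds on $\mathscr{E}\cap D(H_0)$, and by continuity on $\mathscr{E}$. We iterate it, using
\[
\norm{H_I\Phi}\leq2\lambda\norm{f_0}\,\norm{N_1(N_2+1)^{1/2}\Phi}\;.
\]
For a unit vector with $N_1=p$ and $N_2=k$, the term and the remainder of order $j$ have norm at most
\[
\frac{(2\lambda p\norm{f_0}|t-s|)^j}{j!}\sqrt{\frac{(k+j)!}{k!}}\;,
\]
and that term has at most $p+k+j$ particles. So the Dyson series converges to $\U(t,s)\Phi$ in every $\H^m$, locally uniformly in $t$. Its sum is therefore a regular solution of \eqref{evolution}, and Step~1 gives \eqref{bound} on $\mathscr{E}$. Now approximate $\Phi\in\D$ by its truncations in $N$. By \eqref{bound}, their evolutions converge locally uniformly in every $\H^m$, and the integrated form of \eqref{evolution} passes to the limit. This proves the proposition for $\U$.

\emph{Step 3: any solution.} Let $\Phi\in\D$. By \eqref{product} and Step~2, $\W(t,s)\Phi$ is locally bounded in every $\H^m$ and differentiable in $\H$. Put
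\[
X=b^*(e^{it\varepsilon}G(z))+b(e^{it\varepsilon}G(z))\;.
\]
We use \eqref{weyl}, Euler's identity $2\Re\braket{z}{G(z)}=3I(z)$, and \eqref{covariance} together with \eqref{taylor}. The first three factors of \eqref{product} then contribute to the generator, in order,
\[
\frac{I(z)}{2\lambda^2}\;,\qquad-\frac X\lambda-\frac{3I(z)}{2\lambda^2}\;,\qquad
\lambda I^t(\z/\lambda+b)=\frac{I(z)}{\lambda^2}+\frac X\lambda+\V(t)+\HI(t)\;.
\]
Their sum is $L(t)$, which proves \eqref{evolution}. The inequality
\begin{equation}\label{interpolation}
\norm{\Phi'}_m^2\leq\norm{\Phi'}\,\norm{\Phi'}_{2m}
\end{equation}
shows that the curve is continuous in every $\H^m$. By \eqref{evolution} it is regular, and Step~1 applies with $\mathscr{E}=\D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}.}

Let $\Phi\in\D$, and display the dependence on $\lambda$ by an index. The difference $Y(t)=(\W_\lambda(t,s)-\W_{\lambda'}(t,s))\Phi$ satisfies
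\[
i\partial_tY=L_{\lambda'}(t)Y+(\lambda-\lambda')I^t(b)\W_\lambda(t,s)\Phi\;,\qquad Y(s)=0\;.
\]
As $L_{\lambda'}$ is symmetric, \eqref{number} and \eqref{bound} give
\[
\norm{Y(t)}\leq c|\lambda-\lambda'|\,\Bigl|\int_s^t\de\tau\,\norm{\W_\lambda(\tau,s)\Phi}_3\Bigr|\leq c|\lambda-\lambda'|\,|t-s|e^{c|t-s|}\norm{\Phi}_6\;.
\]
Hence the strong limit $\U_2(t,s)$ exists and satisfies \eqref{rate1}. It is isometric and inherits the group law, so it is unitary. By \eqref{bound} and \eqref{interpolation}, the convergence on $\D$ holds in every $\H^m$, locally uniformly in $t$. The integrated form of \eqref{evolution} thus passes to the limit, and $\U_2(t,s)\Phi$ is a regular solution with generator $\V(t)$.

Since $\V(t)$ is symmetric on $D(N)$, the difference of any two $D(N)$-valued solutions has constant norm. This proves uniqueness, and identifies $\U_2$ with the propagator of \citet{F}. The last assertion follows from \eqref{rate1} by density, because $U_0$ preserves $\norm{\cdot}_6$.\qed

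\section{Classical limit of the fields and of their products.}\label{sec:limit}

In this section $\W=\W(t,0)$, and $X\lesssim Y$ means $X\leq ce^{c|t|}Y$. By \eqref{covariance} and \eqref{product}, for every polynomial $F$,
\begin{equation}\label{frame}
C^*(z(0)/\lambda)\,U^*(t)F(\lambda b)U(t)\,C(z(0)/\lambda)=\W^*F^t(\z(t)+\lambda b)\W\;.
\end{equation}

We call $\eta\in\D$ \emph{admissible} if its vacuum component is $\Omega$, its one-particle component is zero, and $\norm{\eta}_{-4}\leq7$. The simplest example is $\eta=\Omega$. For admissible $\eta$ define
\[
E_t(X)=\tfrac12\braket{\W\eta}{X\W\Omega}+\tfrac12\braket{\W\Omega}{X\W\eta}\;,\qquad
e_t(F)=E_t\bigl(F(\z(t)+\lambda b)\bigr)-F(\z(t))\;.
\]

\begin{proposition}\label{main}
For every admissible $\eta$ and every polynomial $F$,
\[
|e_t(F)-e_0(F)|\leq\lambda^2K_1|t|e^{K_2|t|}\,|F|\;.
\]
\end{proposition}

\begin{proof}
Let $X=F_1(b)\cdots F_j(b)$ be a product of Wick operators. From the definition and \eqref{evolution},
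\begin{equation}\label{rules}
E_t(1)=1\;,\qquad E_t(X^*)=\overline{E_t(X)}\;,\qquad i\partial_tE_t(X)=E_t([X,L(t)])\;.
\end{equation}
We have $|\braket{\W\eta}{X\W\Omega}|\leq\norm{\eta}_{-4}\norm{\W(0,t)X\W(t,0)\Omega}_4$, and likewise for $X^*$. Using \eqref{bound} twice and \eqref{number}, we get
\begin{equation}\label{Ebound}
|E_t(X)|\lesssim|F_1|\cdots|F_j|\;.
\end{equation}

Define the mean fluctuation $\w(t)\in\h$ by $\braket{f}{\w(t)}=E_t(b(f))$, and put $w=(w_1,w_2)=e^{-it\varepsilon}\w$. Since $\W\eta$ and $\W\Omega$ are regular, $\w$ is $\mathscr{C}^1$. Since $\eta$ has no one-particle component, $\w(0)=0$. By the second rule in \eqref{rules}, $E_t(\ell(b))=\ell(\w(t))$ for every homogeneous polynomial $\ell$ of degree one.

Take $X=b(f)$ in \eqref{rules}. By \eqref{taylor}, $\partial_{\bar y}v_z(y)=G'(z)y$, where $G'$ is the real derivative of $G$. So \eqref{commutator} gives
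\begin{equation}\label{linearized}
i\partial_t\w=e^{it\varepsilon}G'(z(t))w+\lambda\rho(t)\;,\qquad\braket{f}{\rho(t)}=E_t([b(f),I^t(b)])\;,
\end{equation}
and $\norm{\rho(t)}\lesssim1$ by \eqref{Ebound}. Explicitly,
\[
G'(z)w=\Bigl(\varphi_\alpha w_1+\varphi_{w_2}u,\;2f_0(k)\int\de x\,e^{-ikx}\Re(\bar uw_1)\Bigr)\;.
\]
The real potential $\varphi_\alpha$ drops out of $\Im\braket{w}{G'(z)w}$, whence
\[
\bigl|\partial_t\norm{\w}^2\bigr|\leq4\norm{f_0}\norm{u_0}\norm{\w}^2+2\lambda\norm{\rho}\norm{\w}\;.
\]
Gronwall's lemma, followed by \eqref{linearized} and Lemma~\ref{classical}, yields
\begin{equation}\label{mean}
\norm{\w(t)}+\norm{\partial_t\w(t)}\lesssim\lambda\;.
\end{equation}

Now expand $F(\z(t)+y)=F(\z(t))+\sum_{d\geq1}F_{d,t}(y)$, with $F_{d,t}$ homogeneous of degree $d$. The coefficients are polynomial in $\z(t)$, so $|F_{d,t}|+|\partial_tF_{d,t}|\lesssim|F|$ by Lemma~\ref{classical}. We have
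\begin{equation}\label{expansion}
e_t(F)=\lambda F_{1,t}(\w(t))+\sum_{d=2}^{\deg F}\lambda^dE_t(F_{d,t}(b))\;.
\end{equation}
Differentiate in $t$. Applying \eqref{mean} to the first term, and \eqref{rules}, \eqref{Ebound} to the others, we obtain $|\partial_te_t(F)|\lesssim\lambda^2|F|$. Integration completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}.}

Apply \eqref{frame} to $F(z)=\braket{f}{z}$. For a unit vector $\Phi\in\D$, and by density for $\Phi\in\H^2$,
\[
\braket{f}{z_\Phi(t)-z(t)}=\lambda\braket{\W\Phi}{b(e^{it\varepsilon}f)\W\Phi}\;.
\]
The modulus is at most $\lambda\norm{f}\norm{\W\Phi}_1\lesssim\lambda\norm{f}\norm{\Phi}_2$, which is the first bound. For $\Phi=\Omega$ the right hand side is $e_t(F^t)$ with $\eta=\Omega$. As $e_0(F^t)=0$, Proposition~\ref{main} gives the second bound.\qed

\subsection{Proof of Theorem~\ref{thm3}.}

Let $\nu_\Xi$ be the law of $y=(e^{-i\theta_1}u_0,e^{-i\theta_2}\alpha_0)$, with independent phases chosen as follows. The phase $\theta_j$ is uniform on $[0,2\pi]$ if the $j$-th factor of $\Xi$ has a fixed number of particles, and $\theta_j=0$ if that factor is coherent. Write $C_y=C(y/\lambda)$.

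\begin{lemma}\label{states}
Let $\Xi\in\{\Lambda,\Psi,\Theta\}$. Then
\[
\Xi=\int\de\nu_\Xi(y)\,\frac{C_y\Omega}{\braket{\Xi}{C_y\Omega}}\;,
\]
and for $y$ in the support of $\nu_\Xi$ the vector $\eta_y=C_y^*\Xi/\braket{C_y\Omega}{\Xi}$ is admissible.
\end{lemma}

\begin{proof}
Both formulas factorize over the two species, and $\eta_y\in\D$ because $\Xi\in\D$. For a coherent factor the first formula is trivial, and the corresponding factor of $\eta_y$ is the vacuum. Consider a factor $f^{\otimes n}$ with $\norm{f}=1$. The first formula follows by integrating over $\theta$ in
\[
C(\sqrt n\,e^{-i\theta}f)\Omega=e^{-n/2}\sum_{k\geq0}\frac{n^{k/2}e^{-ik\theta}}{\sqrt{k!}}f^{\otimes k}\;.
\]
Since $\eta_y$ does not change if $\Xi$ is multiplied by a phase, we may rename $e^{-i\theta}f$ as $f$. Let $B$ be the creation operator of $f$. Then $f^{\otimes n}$ is proportional to $B^n\Omega$, and
\[
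C^*(\sqrt nf)B^n\Omega=e^{-n/2}(B+\sqrt n)^ne^{-\sqrt nB}\Omega\;.
\]
Normalizing the vacuum component, we find that the factor of $\eta_y$ is
\[
\eta'=\sum_{k\geq0}\kappa_kB^k\Omega\;,\qquad\text{where}\qquad
\sum_{k\geq0}\kappa_k\zeta^k=\Bigl(1+\frac\zeta{\sqrt n}\Bigr)^ne^{-\sqrt n\zeta}\;.
\]
In particular $\kappa_0=1$ and $\kappa_1=0$. The entire function on the right has modulus at most $e^{|\zeta|^2/2}$, because
\[
\Bigl|1+\frac\zeta{\sqrt n}\Bigr|^{2n}=\Bigl(1+\frac{2\sqrt n\Re\zeta+|\zeta|^2}n\Bigr)^n\leq e^{2\sqrt n\Re\zeta+|\zeta|^2}\;.
\]
Cauchy's inequality on the circle $|\zeta|^2=k$ and Stirling's bound give
\[
\norm{\kappa_kB^k\Omega}^2=k!\,|\kappa_k|^2\leq k!\,(e/k)^k\leq e\sqrt k\qquad(k\geq1)\;.
\]
Thus $\norm{\eta'}_{-2}^2\leq1+e\sum_{k\geq2}k^{-3/2}\leq7$. Finally, $(N+1)^2\geq(N_1+1)(N_2+1)$ shows that $\norm{\eta_y}_{-4}$ is at most the product of the $\norm{\cdot}_{-2}$ norms of the two factors, hence at most $7$.
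\end{proof}

Let $F$ be a polynomial and $A=U^*(t)F(\lambda b)U(t)$. Both $A$ and $A^*$ preserve $\D$, by Proposition~\ref{moments} for the zero solution. Inserting the integral of Lemma~\ref{states} in the right entry of $\braket{\Xi}{A\Xi}$, or in the left one, gives
\[
\braket{\Xi}{A\Xi}=\int\de\nu_\Xi(y)\,\braket{\eta_y}{C_y^*AC_y\Omega}=\int\de\nu_\Xi(y)\,\braket{\Omega}{C_y^*AC_y\eta_y}\;.
\]
Let $z^y(t)$ be the solution with datum $y$, and let $e_t^y$ be the functional $e_t$ built from $z^y$ and $\eta_y$. Averaging the two expressions and using \eqref{frame}, we obtain
\begin{equation}\label{average}
\braket{\Xi}{A\Xi}-\int\de\nu_\Xi(y)\,F(z^y(t))=\int\de\nu_\Xi(y)\,e_t^y(F^t)\;.
\end{equation}

For $g\in L^2(\R^{3\delta})$ choose $F=F_g$, where $F_g(z)=\int g\,\gamma(z)$. Then $|F_g|\leq\norm{g}$. Also $F_g^t=F_{g_t}$ with $\norm{g_t}=\norm{g}$, because the free flow acts unitarily in each variable. If $(u,\alpha)$ solves \eqref{skg}, so does $(e^{-i\theta_1}u,\alpha)$. Hence for $\Psi$ and $\Theta$ the integral over $\theta_1$ produces the factor $\delta_{qr}$, and in all three cases the left hand side of \eqref{average} is $\int g\,R_\Xi(t)$.

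Subtract from \eqref{average} the same identity at time zero, with $g_t$ in place of $g$. The constants in Proposition~\ref{main} are uniform in $y$, so
\[
\Bigl|\int g\,R_\Xi(t)-\int g_t\,R_\Xi(0)\Bigr|\leq\lambda^2K_1|t|e^{K_2|t|}\norm{g}\;.
\]
Taking the supremum over $\norm{g}=1$ proves \eqref{rate3}. If $q\neq r$, then $\Gamma_\Psi=\Gamma_\Theta=0$ by conservation of $N_1$. This completes part~i.

At $t=0$, each annihilation operator multiplied by $\lambda$ acts on a coherent factor as multiplication by $u_0$ or $\alpha_0$. On a factor with $n$ particles, $j$ creation and $j$ annihilation operators give the coefficient $\lambda^{2j}n(n-1)\cdots(n-j+1)=\pi_j$, and unequal numbers of them give zero. Therefore
\[
\Gamma_\Lambda(0)=\gamma(z_0)\;,\qquad\Gamma_\Psi(0)=\delta_{qr}\pi_q\gamma(z_0)\;,\qquad\Gamma_\Theta(0)=\delta_{qr}\delta_{hl}\pi_q\pi_h\gamma(z_0)\;.
\]
On the classical side, the average of $\gamma(z_\theta(0))$ over $\theta$ is $\delta_{hl}\gamma(z_0)$, and $\norm{\gamma(z_0)}=1$. Since $0\leq\pi_j\leq1$ and $1-\pi_j\leq\lambda^2\binom j2$, part~ii follows.\qed

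\begin{remark*}
By \eqref{expansion} we also have $|e_0(F)|\leq c\lambda^2|F|$. So \eqref{average} is bounded by $c\lambda^2e^{c|t|}|F|$ for every polynomial with bounded, not necessarily Hilbert-Schmidt, coefficients. The rate $\lambda^2$ therefore holds in trace norm for the reduced density matrices as well.
\end{remark*}

\end{document}
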